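\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Bouquet theorems for arbitrary ideals]{Topology of hypersurface singularities of finite codimension with respect to an arbitrary ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
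\maketitle

\section{Introduction}

If a holomorphic germ
\[f:(\CC^n,O)\to(\CC,0)\]
has an isolated critical point, its Milnor fibre $\FF_f$ is homotopy equivalent to a bouquet of $(n-1)$-spheres, and their number is the colength of the Jacobian ideal~\cite{Mi}. If the critical set has dimension $s$ the fibre is still $(n-s-2)$-connected~\cite{KM}. No simple description is possible in general, since the complement of any analytic germ has the homotopy type of a Milnor fibre~\cite{FdB3}.

One can restore finiteness by fixing an ideal $I$ and considering the functions of finite extended codimension in $I$ (see~\cite{Pe}, \cite{FdB2} and Section~\ref{secideal}). The case studied most is $I=I_\Sigma^2$, where $I_\Sigma$ is the ideal of an isolated complete intersection singularity (i.c.i.s.) $\Sigma$. Here bouquet theorems are due to Siersma~\cite{Si1},~\cite{Si2} for curves, to Zaharia~\cite{Za} and N\'emethi~\cite{Nm} for surfaces, to N\'emethi~\cite{Ne} and Shubladze~\cite{Sh} for hypersurfaces, and to Fern\'andez de Bobadilla and Marco-Buzun\'ariz~\cite{FM} for $\dim\Sigma=3$. For an arbitrary ideal, Theorem~9.3 of~\cite{FdB2} splits some $(n-1)$-spheres off $\FF_f$ and leaves the other summand undetermined. The authors of~\cite{FM} conjecture that their theorem holds for an i.c.i.s.\ of any dimension, and they ask for a generalisation to other ideals.

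We treat all ideals, and in particular we find what becomes of the bouquet theorem when $\Sigma$ is not a complete intersection. Let $I=(g_1,\dots,g_r)$, let $\Sigma=V(I)$ have dimension $d$ and codimension $k$, and let $f\in I$ have finite extended codimension. The weaker condition of Definition~\ref{defisolated} is enough. Denote by $\mm$ the maximal ideal. We obtain four results.
\begin{enumerate}
\item Let $\Sigma$ be any isolated singularity, and suppose that $f\in\mm I$ (for fixed $I$ this holds as soon as $f$ has large multiplicity). If $d\leq3$ then $\FF_f$ is a bouquet of spheres. In higher dimension there is one obstruction, which depends only on $\Sigma$. Its stable part is the $J$-homomorphism of the normal bundle of $\Sigma$, and is computed by a Chern class (see Theorem~\ref{homotopy}). It can be non-zero for $d=4$ (see Example~\ref{segre}).
\item Under the same hypotheses $\FF_f$ always has the integral homology of a bouquet of spheres. We express their number by colengths of ideals obtained from the equation (see Theorem~\ref{homology}).
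\item For every $I$, and without assuming $f\in\mm I$, we have $\FF_f\simeq K\vee\bigvee\SSS^{n-1}$, where $K$ depends only on the class of $f$ in $I/\mm I$. Each ideal gives finitely many spaces $K$, and $K$ is an $(n-1)$-skeleton of the set $\{\re f+\eta|g|>0\}$ (see Theorem~\ref{general}).
\item If $\Sigma$ is an i.c.i.s.\ and $I=I_\Sigma^m$, then $\FF_f$ is described by the Alexander dual of the Milnor fibre of the initial form of $f$ (see Theorem~\ref{icis}). The case $m=2$ contains the bouquet theorem of~\cite{FM} and the statement conjectured there.
\end{enumerate}
Proposition~\ref{smooth} refines the simply connected bouquets $\SSS^q\vee\bigvee\SSS^{n-1}$ to decompositions up to diffeomorphism.

One point remains open in (1). If $k\geq3$ and $d\geq 3k-1$ we prove that the obstruction vanishes stably, but we do not know whether it vanishes. For cones over smooth projective varieties its vanishing would follow from Hartshorne's conjecture on complete intersections~\cite{Ha}.

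The papers quoted above deform $f$ and assemble $\FF_f$ from local pieces. We view $\FF_f$ instead as a linear section of the Milnor fibre of the function $f+\sum a_ig_i$, which for $f=0$ is the function used in~\cite{FdB3}. Section~\ref{secunfold} adapts L\^e's attaching theorem~\cite{Le} to the non-generic sections that we need. In Section~\ref{secsplit} we compare such a section with a generic one, changing one equation at a time as in the work of Tib\u ar~\cite{Ti} and Zach~\cite{Zc}. Section~\ref{secideal} applies this to ideals. When $f\in\mm I$ it shows that $\FF_f$ and the complement of $\Sigma$ have the same homology up to degree $n-2$. By duality these degrees correspond exactly to the range of the local Barth--Larsen theorem for the link of $\Sigma$, and the first degree beyond that range carries the obstruction. This is the content of Section~\ref{seccomplement}. Sections~\ref{sechomology} and~\ref{sechomotopy} draw the conclusions, and the last section shows that the hypotheses are needed.

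\subsection{Terminology}
We assume $n\geq2$, except in Section~\ref{secunfold}. Closed balls and discs centred at the origin are denoted by $B_\epsilon$ and $D_\eta$, and $\langle\ ,\ \rangle$ is the Hermitian product, linear in the first variable. Homology has integer coefficients. A map is {\em $j$-connected} if it is bijective on $\pi_i$ for $i<j$ and surjective on $\pi_j$. Recall that a Milnor fibre in $n$ variables has the homotopy type of a finite complex of dimension at most $n-1$. Its components are permuted transitively by the monodromy. If $K$ is a disconnected Milnor fibre, $K\vee\bigvee\SSS^{n-1}$ means that each component receives the same number of spheres. {\em Definable} means globally subanalytic; we use Hardt's triviality theorem, curve selection and the \L ojasiewicz inequality as in~\cite{DM}.

\section{Unfoldings}
\label{secunfold}

We shall compute Milnor fibres in neighbourhoods of several shapes.

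\begin{lema}
\label{shapes}
Let $A\subset\CC^N$ be definable, let $R$ be small, and let $\rho_1,\dots,\rho_l\geq0$ be continuous definable functions on $B_R$ whose only common zero is $O$. For $0<\epsilon_l\ll\dots\ll\epsilon_1\ll1$ the inclusion of $A\cap\bigcap_i\{\rho_i\leq\epsilon_i\}$ in $A\cap B_R$ is a homotopy equivalence.
\end{lema}
\begin{proof}
By Hardt's theorem, the inclusions between small sublevel sets of a single function on $A$ are homotopy equivalences. If $l=1$ the sublevel sets of $\rho_1$ and of the norm are cofinal in each other, and the statement follows.

In general the set of $(\epsilon_1,\dots,\epsilon_l)$ for which the inclusion is not an equivalence is definable, again by Hardt's theorem. A definable subset of $\RR_{>0}$ contains either all small numbers or none. So if the lemma were false, the inclusion would fail to be an equivalence for all $\epsilon_l\ll\dots\ll\epsilon_1\ll1$. By the \L ojasiewicz inequality it would fail along a curve $\epsilon_i=\epsilon^{M_i}$. This contradicts the case $l=1$ for the function $\max_i\rho_i^{1/M_i}$.
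\end{proof}

Let $G:(\CC^N,O)\to(\CC,0)$ be a non-zero germ. Take $|G|$ as the last of the functions $\rho_i$. We see that $\FF_G$ can be computed in any neighbourhood as above, and that its inclusions in $B_R\cap G^{-1}(\RR_{>0})$ and in $B_R\cap\{\re G>0\}$ are homotopy equivalences. In particular every smooth germ $E\subset\CC^N$ gives a natural homotopy class of maps $\FF_{G|E}\to\FF_G$.

Let $\Lambda$ be the part lying over $V(G)$ of the closure of $\{(z,\lambda\,dG(z)):\lambda\in\CC\}$ in $T^*\CC^N$. It is a closed conic analytic set. By~\cite{Hi}, $V(G)$ has a Whitney stratification $\calS$ satisfying Thom's condition: each $\xi\in\Lambda_z$ vanishes on the tangent space to the stratum of $z$. We take $\{O\}$ to be a stratum. Consequently
\begin{equation}
\label{isotropy}
\xi(s)\big(z'(s)\big)=0\quad\text{for every real analytic arc $(z(s),\xi(s))$ in $\Lambda$.}
\end{equation}

\begin{definition}
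The {\em characteristic set} $\Ch(E)$ of a smooth germ $E$ consists of the points $z\in E\cap V(G)$ at which some non-zero $\xi\in\Lambda_z$ vanishes on $T_zE$. We call $E$ {\em admissible} for $G$ if $\Ch(E)\subset\{O\}$.
\end{definition}

The set $\Ch(E)$ is analytic, and it contains no point at which $E$ is transverse to $\calS$. If $E$ is linear, then $z\in E\cap V(G)$ lies outside $\Ch(E)$ if and only if an inequality
\begin{equation}
\label{ineq}
\|dG\|\leq \mathrm{const}\cdot\|dG|_E\|
\end{equation}
holds on a neighbourhood of $z$ in $\CC^N$. Hence, if $E'\subset E$ are linear and $E'$ is admissible for $G$, it is also admissible for $G|E$.

From now on we write $z=(x,a)\in\CC^n\times\CC^r$ with $n,r\geq1$, and $E=\CC^n\times\{0\}$. We regard $G$ as an unfolding of $f:=G|E$.

\begin{lema}
\label{spheres}
Let $E$ be admissible, $\epsilon$ small and $0<\epsilon'\leq\epsilon$. There is $\eta>0$ such that $\partial_xG(x,a)$ is not a complex multiple of $\langle\cdot,x\rangle$ whenever $\epsilon'\leq|x|\leq\epsilon$, $|a|\leq\eta$ and $0<|G(x,a)|\leq\eta$. In other words, at these points the fibres of $G(\cdot,a)$ are smooth and transverse to the spheres.
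\end{lema}
\begin{proof}
Consider the points $((x,0),\xi)\in\Lambda$ with $x\neq O$, $|\xi|=1$ and $\xi|_E=c\langle\cdot,x\rangle$ for some $c\in\CC$. Admissibility gives $c\neq0$. By~(\ref{isotropy}), $|x|$ is constant along any arc of such points, so by curve selection there are none with $|x|$ small. If no $\eta$ existed, a limit of covectors $dG/\|dG\|$ would be such a point.
\end{proof}

\begin{lema}
\label{hyperplane}
Let $\ell$ be a generic linear form on $E$. If $z\in E\setminus\{O\}$ is close to $O$ and a non-zero $\xi\in\Lambda_z$ vanishes on $\ker\ell$, then $z\in\Ch(E)$.
\end{lema}
\begin{proof}
Choose $\calS$ so that $E\cap V(G)$ is a union of strata. Near $O$ a generic $\ell$ has no critical points on those of positive dimension. We have $\xi|_E=c\ell$, and $\xi$ vanishes on the stratum of $z$. Hence $c=0$.
\end{proof}

Make a generic linear change of the coordinates $a$. Let $E_j=\{a_{j+1}=\dots=a_r=0\}$ and $G_j=G|E_j$. For $1\leq j\leq r$ define
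\[
\mathfrak p_j:=\Big(\frac{\partial G_j}{\partial x_1},\dots,\frac{\partial G_j}{\partial x_n},\frac{\partial G_j}{\partial a_1},\dots,\frac{\partial G_j}{\partial a_{j-1}}\Big):G_j^\infty,
\]
\begin{equation}
\label{mu}
\tau_j:=\dim_\CC\frac{\calO_{E_j,O}}{\mathfrak p_j+(G_j)},\qquad \mu(G):=\sum_{j=1}^r(-1)^{j-1}\tau_j.
\end{equation}
The next proof is that of~\cite{Le}, with admissibility in the place of genericity.

\begin{prop}
\label{attach}
If $E$ is admissible, the $\tau_j$ are finite, and $\FF_G$ is obtained up to homotopy from $\FF_f$ by attaching $\tau_j$ cells of dimension $n+j-1$ for $j=1,\dots,r$. Thus $\FF_f\to\FF_G$ is $(n-1)$-connected and
\[\chi(\FF_f)=\chi(\FF_G)+(-1)^{n-1}\mu(G).\]
If $\Ch(E)$ is empty, the map is a homotopy equivalence.
\end{prop}
\begin{proof}
By Sard's theorem the generic space $E_j\supset E$ is transverse to $\calS$ outside $E$. Moreover $\Ch(E_j)\cap E\subset\Ch(E)$. So $E_{j-1}$ is admissible for $G$, and hence for $G_j$. It is therefore enough to treat $r=1$.

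Let $\Gamma=V(\mathfrak p_1)$. On $\Gamma\setminus V(G)$ the covector $dG$ is a non-zero multiple of $da$, so $da\in\Lambda_z$ for all $z\in\Gamma\cap V(G)$. By~(\ref{isotropy}) the function $a$ vanishes on the germ $\Gamma\cap V(G)$. Thus
\[\Gamma\cap V(G)\subset\Ch(E)\subset\{O\}.\]
As $G$ is not a zero divisor modulo $\mathfrak p_1$, the ring $\calO/\mathfrak p_1$ is a free $\CC\{G\}$-module of finite rank $\tau_1$. The rank is $0$ if $\Ch(E)$ is empty.

Take $\FF_G=G^{-1}(\delta)\cap(B_\epsilon\times D_\eta)$ with $\delta\ll\eta\ll\epsilon$. The function $a:\FF_G\to D_\eta$ has fibre $\FF_f$ over $0$. By Lemma~\ref{spheres} it is a submersion on the part $|x|=\epsilon$ of the boundary. Its critical scheme is $\Gamma\cap G^{-1}(\delta)$, which lies in the interior and has length $\tau_1$. Therefore $\FF_G$ is obtained from $\FF_f$ by attaching $\tau_1$ Lefschetz thimbles, which are $n$-cells.
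\end{proof}

\begin{cor}
\label{km}
If $f\neq0$ and $s=\max(\dim\Ch(E),0)$, then $\FF_f\to\FF_G$ is $(n-s-1)$-connected.
\end{cor}
\begin{proof}
Applying Lemma~\ref{hyperplane} $s$ times we find an admissible linear space $E'\subset E$ of dimension $n-s\geq1$. Both $\FF_{G|E'}\to\FF_f$ and $\FF_{G|E'}\to\FF_G$ are $(n-s-1)$-connected.
\end{proof}

\section{Homotopy splitting}
\label{secsplit}

\subsection{Generic sections}
The following lemma belongs to the theory of generic plane sections of L\^e and Teissier~\cite{LT}.

\begin{lema}
\label{generic}
There is a dense Zariski open set $\Omega$ of $n$-planes in $\CC^N$ such that all smooth germs $Y$ with $T_OY\in\Omega$ are admissible and give the same homotopy type $\FF_{G|Y}$. We denote it by $K_n(G)$. If $\dim\Lambda_O\leq n$, then $K_n(G)\simeq\FF_G$.
\end{lema}
\begin{proof}
Let $\calD$ be the set of limits of pairs $([z_i],[\xi_i])$, where $z_i\to O$ in $V(G)\setminus\{O\}$ and $\xi_i$ is conormal to the stratum of $z_i$. The projectivised conormal spaces have dimension $N-1$, and $\calD$ is the exceptional divisor of their blow-up along $z=0$. So $\dim\calD\leq N-2$. By Whitney's condition, $\calD$ lies in the flag variety $\{([v],[\xi]):\xi(v)=0\}$, which is homogeneous of dimension $2N-3$. For an $n$-plane $T$ with annihilator $T^\perp$, the subvariety $\PP T\times\PP T^\perp$ has dimension $N-2$. Hence it misses $\calD$ for $T$ in a dense Zariski open set $\Omega$.

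Since $\Omega$ is connected, two germs as in the statement are joined by a smooth path of holomorphic embeddings $\iota_s:(\CC^n,O)\to(\CC^N,O)$, $s\in[0,1]$, with tangent planes $T_s\in\Omega$. We claim that there is $\epsilon$, independent of $s$, such that the restrictions of $\iota_s$ to all spheres of radius at most $\epsilon$ are transverse to $\calS$. Otherwise there are $x_i\to O$, $s_i\to s$ and unit conormal covectors $\xi_i$ at $\iota_{s_i}(x_i)$ with $\iota_{s_i}^*\xi_i=c_i\langle\cdot,x_i/|x_i|\rangle$. We may assume that $x_i/|x_i|\to u$, $\xi_i\to\xi$ and $c_i\to c$. Put $v=d_O\iota_s(u)$. Then $([v],[\xi])\in\calD$, so $c=\xi(v)=0$ and $\xi\in T_s^\perp$. This contradicts $T_s\in\Omega$.

The claim gives admissibility. Put $f_s=G\circ\iota_s$. By the claim and Thom's first isotopy lemma, $V(f_s)$ is conical in $B_\epsilon$, and the spaces $\partial B_\epsilon\setminus V(f_s)$ form a trivial bundle over $[0,1]$. The Milnor fibre of $f_s$ is the homotopy fibre of $f_s:\partial B_\epsilon\setminus V(f_s)\to\CC^*$, so its homotopy type is constant.

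If $\dim\Lambda_O\leq n$, then $T^\perp\cap\Lambda_O=\{0\}$ for generic $T$. Thus $\Ch(T)$ is empty and Proposition~\ref{attach} applies.
\end{proof}

Since non-linear germs are allowed, $K_n(G)$ is invariant under holomorphic changes of coordinates.

\subsection{Admissible sections}

\begin{prop}
\label{split}
If $E$ is admissible, then $\FF_f\simeq K_n(G)\vee\bigvee\SSS^{n-1}$.
\end{prop}
\begin{proof}
For a linear map $A:\CC^n\to\CC^r$ let $E_A$ be its graph, and write $\FF_A$ for $\FF_{G|E_A}$.

{\em Claim. If $E_A$ is admissible, $\ell$ is a generic linear form and $b\in\CC^r$ is small enough, then $E_{A+b\ell}$ is admissible and $\FF_A\simeq\FF_{A+b\ell}\vee\bigvee\SSS^{n-1}$.}

Assume the claim. Define Zariski closed sets of linear maps by
\[Z_0=\{A:E_A\notin\Omega\},\qquad Z_{i+1}=\{A:A+b\ell\in Z_i\text{ for all }b,\ell\}.\]
Every linear map is a sum of $n$ maps $b\ell$, so $Z_n$ is empty. If $A\notin Z_{i+1}$, the pairs $(b,\ell)$ with $A+b\ell\notin Z_i$ form a dense Zariski open set, and the claim applies to one of them. Starting from $A=0$ we reach the complement of $Z_0$ in $n$ steps, which proves the proposition.

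To prove the claim we may assume $A=0$. Take coordinates $x=(x',t)$ with $t=\ell$, and put $E'=\{t=0,\,a=0\}$. By Lemma~\ref{hyperplane}, near the origin,
\begin{equation}
\label{nocov}
\text{if $z\in E\setminus\{O\}$, no non-zero $\xi\in\Lambda_z$ vanishes on $E'$.}
\end{equation}
In particular Lemma~\ref{spheres} applies to $E'$, with parameters $(t,a)$. Fix a small $\epsilon$ and define
\[f_b(x',t)=G(x',t,tb),\qquad \Pi_\eta=B_\epsilon\times D_\eta,\qquad M(b,c,\eta)=f_b^{-1}(c)\cap\Pi_\eta.\]

For fixed $b$ and $0<c\ll\eta'\ll1$ we have $M(b,c,\eta')\simeq\FF_{f_b}$. Indeed, take $\epsilon'\leq\epsilon$ small enough for $f_b$, and $\eta'\ll\epsilon'$. The part $|x'|\leq\epsilon'$ is a Milnor fibre by Lemma~\ref{shapes}. It is a deformation retract, because $(|x'|,t)$ is a proper submersion on the remaining part by Lemma~\ref{spheres}.

Fix $\eta$ small enough for this statement with $b=0$, and for Lemma~\ref{spheres} on $|x'|=\epsilon$. By~(\ref{nocov}) and compactness there is $\beta>0$ with two properties for $|b|<\beta$. First, $\Ch(E_{b\ell})$ has no points over $\partial\Pi_\eta$. Its part over $\Pi_\eta$ is then a compact analytic set, hence finite, and $E_{b\ell}$ is admissible. Second, $\partial_{x'}f_b\neq0$ at the points of $\partial\Pi_\eta$ where $0<|f_b|<\beta$.

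Therefore the proper family $M(b,c,\eta)$, parametrised by $|b|<\beta$ and $0<|c|<\beta$, is submersive on both faces of the boundary and on the corner. It is locally trivial outside its discriminant. The discriminant is a proper analytic subset, so it has connected complement. For fixed $b$ and $0<c\ll\eta'\ll\eta$ we get
\[\FF_{f_b}\simeq M':=M(b,c,\eta')\ \subset\ M:=M(b,c,\eta)\simeq\FF_f.\]

The function $t:M\to D_\eta$ is a submersion on the face $|x'|=\epsilon$. Its critical set avoids $\partial M$, so it is finite. Hence $M$ is obtained from $M'=t^{-1}(D_{\eta'})$ by attaching thimbles, which are $(n-1)$-cells. The composite
\[M'\subset M\to B_R\cap G^{-1}(\RR_{>0})\]
is $(n-1)$-connected, by Proposition~\ref{attach} applied to $E_{b\ell}$. So $\pi_{n-2}(M')\to\pi_{n-2}(M)$ is injective. The attaching maps are null-homotopic in $M$, and thus in $M'$. This proves the claim.
\end{proof}

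\section{The Milnor fibre of an $I$-isolated singularity}
\label{secideal}

Let $I=(g_1,\dots,g_r)\subset\calO_{\CC^n,O}$ be a non-zero ideal, and let $f\in I$ vanish at $O$. Let $\Theta_I$ be the module of vector fields $\theta$ with $\theta(I)\subset I$. The {\em extended codimension} of $f$ is $\dim_\CC I/\Theta_I(f)$. The functions studied in~\cite{FM} have finite extended codimension in this sense for $I=I_\Sigma^2$. We consider the unfolding
\begin{equation}
\label{unfolding}
G(x,a):=f(x)+\sum_{i=1}^ra_ig_i(x).
\end{equation}

\begin{definition}
\label{defisolated}
Put $\operatorname{Sing}_I(f):=\Ch(E)$. By~(\ref{ineq}), it consists of the points $x\in V(f)$ such that no inequality
\[|g|\leq\mathrm{const}\cdot\Big\|df+\sum a_i\,dg_i\Big\|\]
holds near $(x,0)$. We call $f\neq 0$ {\em weakly $I$-isolated} if $\operatorname{Sing}_I(f)\subset\{O\}$. In that case we define $\mu_I(f):=\mu(G)$ by formula~(\ref{mu}).
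\end{definition}

For related conditions on deformations see~\cite{JST}. The choice of generators plays no role. Adding a generator composes $G$ with a submersion which is the identity on $E$. This changes neither $\Ch(E)$ nor the homotopy type of $\FF_G$, so by Proposition~\ref{attach} it does not change $\mu(G)$.

\begin{lema}
A non-zero function of finite extended codimension is weakly $I$-isolated.
\end{lema}
\begin{proof}
By coherence, at any $x\neq O$ close to $O$ there are vector fields $\theta_i$ with $\theta_i(f)=g_i$ and $\theta_i(g_j)=\sum_lc_{ijl}g_l$. Then $\theta_i(G)=g_i+\sum_{j,l}a_jc_{ijl}g_l$. For small $a$ this system can be solved for the $g_i$. So near $(x,0)$ they belong to the ideal $(\partial_xG)$.
\end{proof}

For $0<\epsilon\ll\eta\ll1$ define
\[W_I(f):=\{x\in B_\epsilon:\re f(x)+\eta|g(x)|>0\}.\]
If $f\in\mm I$ then $|f|\leq\frac\eta2|g|$ on $B_\epsilon$, and so $W_I(f)=B_\epsilon\setminus V(I)$. The next lemma extends Theorem~1 of~\cite{FdB3}, which is the case $f=0$, and uses the same convexity argument. It holds for all $n\geq1$.

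\begin{lema}
\label{model}
For every $f\in I\cap\mm$ the projection $(x,a)\mapsto x$ induces a homotopy equivalence $\FF_G\simeq W_I(f)$.
\end{lema}
\begin{proof}
By Lemma~\ref{shapes} we can replace $\FF_G$ by $(B_\epsilon\times B_\eta)\cap\{\re G>0\}$. The maximum of $\re G(x,\cdot)$ on $B_\eta$ is $\re f(x)+\eta|g(x)|$, so this set projects onto $W_I(f)$. The fibres are convex. Since $f\in I$, the vector $g$ has no zeros on $W_I(f)$, and $a=\eta\bar g/|g|$ is a continuous section.
\end{proof}

\begin{theo}
\label{general}
Let $I$ be any ideal and let $f\in I\cap\mm$ be non-zero.
\begin{enumerate}
\item The inclusion $\FF_f\subset W_I(f)$ is $(n-s-1)$-connected, where $s$ is the maximum of $0$ and $\dim\operatorname{Sing}_I(f)$.
\item Suppose that $f=\sum h_ig_i$ is weakly $I$-isolated. For generic linear forms $\ell_i$ the function $f^*=\sum(h_i(O)+\ell_i)g_i$ is weakly $I$-isolated too, and with $K:=\FF_{f^*}$ we have
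\[\FF_f\simeq K\vee\bigvee_{\mu_I(f)-\mu_I(f^*)}\SSS^{n-1}.\]
\item Up to homotopy, $W_I(f)$ is obtained from $K$ by attaching cells of dimension at least $n$. The homotopy type of $K$ depends only on the class of $f$ in $I/\mm I$, and for each $I$ only finitely many types occur.
\end{enumerate}
\end{theo}
\begin{proof}
Part (1) is Corollary~\ref{km} together with Lemma~\ref{model}.

The substitution $a\mapsto a+h(x)-h(O)$ identifies $G$ with $G^0=\sum(h_i(O)+a_i)g_i$. Two functions in the same class can be written with the same constants $h_i(O)$, so $K_n(G)$ depends only on the class. The function $f^*$ is the restriction of $G^0$ to a generic $n$-plane. By Lemma~\ref{generic} it is weakly $I$-isolated and $\FF_{f^*}\simeq K_n(G)$. Proposition~\ref{split} gives the decomposition. Proposition~\ref{attach} gives the number of spheres and the cells.

Finally, the sets $B_\epsilon\cap\{\sum(c_i+\ell_i)g_i=\delta\}$ form a definable family with parameters $(c,\ell,\epsilon,\delta)$. By Hardt's theorem they have finitely many topological types.
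\end{proof}

For $I=\calO_{\CC^n,O}$ the set $W_I(f)$ is a ball, part (1) is the Kato--Matsumoto bound, and $\mu_I(f)$ is the Milnor number. The proof also shows that every class in $I/\mm I$ which contains a function vanishing at $O$ contains a weakly $I$-isolated one.

\section{The topology of the complement of $\Sigma$}
\label{seccomplement}

For an analytic germ $\Sigma\subset\CC^n$ of dimension $d$ we put
\[k:=n-d,\qquad e:=d-k=2d-n=n-2k.\]
Let $C:=\partial B_\epsilon\setminus\Sigma\simeq B_\epsilon\setminus\Sigma$. By general position $C$ is $(2k-2)$-connected.

In this section $\Sigma$ is smooth outside $O$ and $e\geq1$. Two components of $\Sigma$ meet only at $O$, so their dimensions add up to at most $n$. Hence there is one component of dimension $d$, and the others have codimension at least $d$. Forgetting the latter changes $C$ by a $(2d-1)$-connected inclusion, and $2d-1\geq n$. We may therefore assume that $\Sigma$ is irreducible. We denote by $L$ the link of the $d$-dimensional component, and by $\calN$ the restriction to $L$ of its normal bundle, which has complex rank $k$.

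\subsection{The homology of $C$}
The next lemma is the local form of the Barth--Larsen theorem~\cite{La}, and we do not claim it as new. See~\cite{Og} and~\cite{Ly} for cohomological versions, and~\cite{FL} for the use of the diagonal. We include a proof of the form that we need.

\begin{lema}
\label{barth}
The link $L$ is $(e-1)$-connected.
\end{lema}
\begin{proof}
The function $h(x,y)=|x-y|^2$ on $L\times L$ attains its minimum on the diagonal $\Delta$. We show that all its other critical points have index at least $e$. Then $(L\times L,\Delta)$ is $(e-1)$-connected by Lemma~22.5 of~\cite{Mo}. So the diagonal map $\pi_j(L)\to\pi_j(L)\times\pi_j(L)$ is surjective for $j<e$, which proves the lemma.

At a critical point $(x,y)$ with $x\neq y$ there are real multipliers $\alpha,\beta$ such that $h-\alpha|x|^2-\beta|y|^2$ is critical on $\Sigma\times\Sigma$. That is,
\begin{equation}
\label{lagrange}
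(1-\alpha)x-y\perp T_x\Sigma,\qquad(1-\beta)y-x\perp T_y\Sigma.
\end{equation}
For small $\epsilon$ we have $\alpha+\beta>0$. Otherwise curve selection gives an arc of such points, tending to $(O,O)$, on which $|x|=|y|$ and $\alpha+\beta\leq0$. Along it $h'=(\alpha+\beta)(|x|^2)'$. This is impossible, since both derivatives are positive near the origin of the arc.

Let $H_x=T_x\Sigma\cap x^\perp$, which has complex dimension $d-1$. By~(\ref{lagrange}), both $H_x$ and $H_y$ are orthogonal to $x$ and to $y$. If $x,y$ are linearly independent over $\CC$, it follows that
\[\dim_\CC(H_x\cap H_y)\geq2(d-1)-(n-2)=e.\]
The Hessian $Q$ of $h$ on $L\times L$ is the restriction of that of $h-\alpha|x|^2-\beta|y|^2$. For $u=(v,v)$ with $0\neq v\in H_x\cap H_y$, the Levi form of the latter function gives
\[Q(u)+Q(iu)=-4(\alpha+\beta)|v|^2<0.\]
So a real subspace $V$ of such vectors $u$ on which $Q\geq0$ satisfies $V\cap iV=0$. Hence $Q$ has index at least $e$.

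Suppose now that $y=\lambda x$. As $x$ is not orthogonal to $T_x\Sigma$, (\ref{lagrange}) shows that $\lambda$ is real, so $y=-x$. Writing $h=4\epsilon^2-|x+y|^2$ we see that $Q$ is negative definite on $T_xL\times0$, which has dimension $2d-1\geq e$.
\end{proof}

\begin{cor}
\label{homC}
For $i\leq n-2$ the group $\tilde H_i(C)$ is $\ZZ$ if $i=2k-1$, and zero otherwise.
\end{cor}
\begin{proof}
By Alexander and Poincar\'e duality, $\tilde H_i(C)\cong H^{2n-2-i}(L)\cong H_{i-2k+1}(L)$. The inequality $i\leq n-2$ is equivalent to $i-2k+1\leq e-1$.
\end{proof}

\subsection{The obstruction}
Assume that $k\geq2$ and $e\geq2$. A meridian $\SSS^{2k-1}\subset C$ of $L$ generates $H_{2k-1}(C)$. Define
\[\calK(\Sigma):=\ker\big(\pi_{n-2}(\SSS^{2k-1})\to\pi_{n-2}(C)\big).\]
This group vanishes for a complete intersection, because its equations give a map $C\to\SSS^{2k-1}$ of degree one on the meridian.

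For even $e$ let $m_e$ be the order in the stable stem $\pi^s_{e-1}$ of the image under the $J$-homomorphism of a generator of $\tilde K(\SSS^e)\cong\ZZ$. By Bott periodicity and the theorems of Adams~\cite{Ad} and Quillen~\cite{Qu},
\[
m_e=\begin{cases}
2&\text{if } e\equiv2\pmod 8,\\
\text{the denominator of }\mathrm B_{e/2}/e&\text{if } e\equiv4\pmod 8,\\
1&\text{if } e\equiv6\pmod 8,\\
\text{half the denominator of }\mathrm B_{e/2}/e&\text{if } e\equiv0\pmod 8,
\end{cases}
\]
where $\mathrm B_2=1/6$, $\mathrm B_4=-1/30,\dots$ are the Bernoulli numbers. Consider the following condition on the Chern character of $\calN$:
\begin{equation}
\label{chern}
e\text{ is odd,}\quad\text{or}\quad \int_\gamma\mathrm{ch}_{e/2}(\calN)\in m_e\ZZ\ \text{ for all }\gamma\in H_e(L).
\end{equation}

\begin{prop}
\label{obstruction}
\begin{enumerate}
\item The image of $\calK(\Sigma)$ in $\pi^s_{e-1}$ is the cyclic group $\{J(\gamma^*\calN):\gamma\in\pi_e(L)\}$. It vanishes if and only if~(\ref{chern}) holds.
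\item If $e\geq2k-1$, then~(\ref{chern}) holds.
\item If $e\leq2k-2$ or $k=2$, then $\calK(\Sigma)$ injects in $\pi^s_{e-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The space $C$ is simply connected, so the pair $(C,\SSS^{2k-1})$ is $(n-2)$-connected by Corollary~\ref{homC}. By the Hurewicz theorem its stable and unstable homotopy groups of degree $n-1$ coincide. Hence the image of $\calK(\Sigma)$ is the kernel of $\pi^s_{n-2}(\SSS^{2k-1})\to\pi^s_{n-2}(C)$.

The mapping cone of the inclusion $C\subset\SSS^{2n-1}$ is homotopy equivalent to the Thom space of $\calN$. The inclusion is null-homotopic, so
\begin{equation}
\label{thom}
\operatorname{Th}(\calN)\simeq SC\vee\SSS^{2n-1},
\end{equation}
where $S$ denotes suspension. The bottom cell $\SSS^{2k}$ corresponds to the suspended meridian, since both generate $\pi_{2k}$. Our group is therefore the kernel of $\pi^s_{n-1}(\SSS^{2k})\to\pi^s_{n-1}(\operatorname{Th}(\calN))$.

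By Lemma~\ref{barth}, $L$ is homotopy equivalent to a complex whose $e$-skeleton is a bouquet of spheres $\gamma_i$ generating $\pi_e(L)\cong H_e(L)$. The $n$-skeleton of the Thom space then consists of $\SSS^{2k}$ and one $n$-cell for each $i$. This cell is attached by $\pm J(\gamma_i^*\calN)$ (see Section~10 of~\cite{Ad}). This identifies the kernel. The group $\tilde K(\SSS^e)$ is zero for odd $e$, and for even $e$ it is mapped isomorphically onto $\ZZ$ by $\mathrm{ch}_{e/2}$. So the kernel is cyclic, and it vanishes exactly when~(\ref{chern}) holds.

(2) On $\SSS^e$ the class $\mathrm{ch}_{e/2}$ is a rational multiple of $c_{e/2}$. For $e>2k$ we have $c_{e/2}(\calN)=0$ because $\calN$ has rank $k$. For $e=2k$ this class is the Euler class of the normal bundle of a submanifold of a sphere, and is also zero.

(3) For $e\leq2k-2$ this is Freudenthal's theorem. Let $k=2$ and $e\geq3$. Then $H^2(L)=0$, so the structure group of $\calN$ reduces to $SU(2)=Sp(1)$. The Thom space of the universal $Sp(1)$-bundle is $\mathbb H\PP^\infty=B\SSS^3$. By~(\ref{thom}) we obtain a map $SC\to B\SSS^3$ which is bijective on $\pi_4$. Its adjoint $C\to\SSS^3$ has degree $\pm1$ on the meridian. Hence $\calK(\Sigma)=0$.
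\end{proof}

\section{The homology of the Milnor fibre}
\label{sechomology}

\begin{theo}
\label{homology}
Let $I$ be a proper ideal, $\Sigma=V(I)$, and let $f\in\mm I$ be weakly $I$-isolated. Put $\mu=\mu_I(f)$. In each of the following cases, the reduced homology groups of $\FF_f$ which are not listed vanish.
\begin{itemize}
\item If $e\leq0$:
\[H_{n-1}(\FF_f)\cong\ZZ^{\mu+(-1)^n}.\]
\item If $e=1$ and $\Sigma$ has $c$ components of dimension $d$:
\[H_{n-1}(\FF_f)\cong\ZZ^{\mu+c-1},\qquad H_{n-2}(\FF_f)\cong\ZZ^c.\]
\item If $e\geq1$ and $\Sigma$ is smooth outside $O$:
\[H_{n-1}(\FF_f)\cong\ZZ^{\mu},\qquad H_{2k-1}(\FF_f)\cong\ZZ.\]
\end{itemize}
For any $\Sigma$, the monodromy is the identity on $H_i(\FF_f)$ for $i\leq n-2$.
\end{theo}
\begin{proof}
By Theorem~\ref{general} the inclusion $\FF_f\subset B_\epsilon\setminus\Sigma$ is $(n-1)$-connected. It factors through the total space of the Milnor fibration, which gives the last assertion. For $i\leq n-2$ we obtain
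\[\tilde H_i(\FF_f)\cong\tilde H_i(C)\cong H^{2n-2-i}(\Sigma\cap\partial B_\epsilon).\]
The link has dimension $n+e-1$, and this determines these groups when $e\leq1$. In the third case they are given by Corollary~\ref{homC}.

The top group $H_{n-1}(\FF_f)$ is free. The link of a complex analytic germ has Euler characteristic zero~\cite{Su}, so $\chi(C)=0$. Proposition~\ref{attach} and Lemma~\ref{model} then give $\chi(\FF_f)=(-1)^{n-1}\mu$, which determines the rank.
\end{proof}

\section{The homotopy type of the Milnor fibre}
\label{sechomotopy}

\begin{theo}
\label{homotopy}
Let $I$ be a proper ideal, $\Sigma=V(I)$, and let $f\in\mm I$ be weakly $I$-isolated. Put $\mu=\mu_I(f)$.
\begin{enumerate}
\item If $e\leq0$, or if $e=1$ and $k\geq2$, then $\FF_f$ is homotopy equivalent to a bouquet of spheres, whatever the singularities of $\Sigma$.
\item The same holds if $\Sigma$ is smooth outside $O$ and either $k=1$ or $d\leq3$.
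\item Let $\Sigma$ be smooth outside $O$, with $k\geq2$ and $e\geq2$. Then $\FF_f$ is obtained up to homotopy from $\SSS^{2k-1}$ by attaching $\mu$ cells of dimension $n-1$, whose attaching maps generate $\calK(\Sigma)$. It is a bouquet of spheres if and only if $\calK(\Sigma)=0$. Some iterated suspension of it is a bouquet of spheres if and only if~(\ref{chern}) holds.
\item Suppose in (3) that $k=2$ or $d\leq3k-2$. If~(\ref{chern}) holds, then
\[\FF_f\simeq\SSS^{2k-1}\vee\bigvee_\mu\SSS^{n-1}.\]
Otherwise $\FF_f$ is not a bouquet of spheres, and for a generator $\alpha$ of $\calK(\Sigma)$ we have
\[\FF_f\simeq(\SSS^{2k-1}\cup_\alpha D^{n-1})\vee\bigvee_{\mu-1}\SSS^{n-1}.\]
\end{enumerate}
\end{theo}
\begin{proof}
We use throughout the $(n-1)$-connected map $\FF_f\to C$.

(1) If $e\leq0$ then $2k-2\geq n-2$, and $\FF_f$ is an $(n-2)$-connected complex of dimension $n-1$. If $e=1$ and $k\geq2$, it is simply connected and its reduced homology is free and concentrated in two consecutive degrees. In both cases it is a bouquet.

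(2) If $d\leq3$ and $k\geq2$ then (1) applies. So let $k=1$ and $n\geq3$. As in Section~\ref{seccomplement} we may replace $C$ by the complement of an isolated hypersurface singularity. This fibres over $\SSS^1$ with $(n-2)$-connected fibre. Hence $\pi_1(\FF_f)\cong\ZZ$, and the universal cover of $\FF_f$ is $(n-2)$-connected. Its cellular chains give an exact sequence
\[0\to\pi_{n-1}(\FF_f)\to C_{n-1}\to\dots\to C_0\to\ZZ\to0,\]
where the $C_i$ are finitely generated free $\ZZ[t,t^{-1}]$-modules. Since $\ZZ$ has projective dimension one, $\pi_{n-1}(\FF_f)$ is finitely generated and projective. All such modules over this ring are free~\cite{Sw}. A basis gives a map $\SSS^1\vee\bigvee\SSS^{n-1}\to\FF_f$ which is bijective on $\pi_1$ and on the homology of the universal covers. It is a homotopy equivalence.

(3) Here $3\leq 2k-1\leq n-3$, and the meridian lifts to a map $\SSS^{2k-1}\to\FF_f$. By Theorem~\ref{homology} and the Hurewicz theorem, the pair $(\FF_f,\SSS^{2k-1})$ is $(n-2)$-connected and
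\[\pi_{n-1}(\FF_f,\SSS^{2k-1})\cong H_{n-1}(\FF_f)\cong\ZZ^\mu.\]
By Whitehead's theorem any basis of this group gives a cell structure as stated. The attaching maps generate the kernel of $\pi_{n-2}(\SSS^{2k-1})\to\pi_{n-2}(\FF_f)$. This is $\calK(\Sigma)$, because $\pi_{n-2}(\FF_f)\cong\pi_{n-2}(C)$.

If $\calK(\Sigma)=0$ we have a bouquet. Conversely, if $\FF_f$ is a bouquet, the generator of $\pi_{2k-1}(\FF_f)$ has a left homotopy inverse, and the kernel vanishes. The same argument applies to the suspensions, and Proposition~\ref{obstruction}(1) gives the last assertion.

(4) The inequality $d\leq3k-2$ means $e\leq2k-2$. By Proposition~\ref{obstruction}, $\calK(\Sigma)$ is cyclic, and it vanishes if and only if~(\ref{chern}) holds. If it does not vanish, choose a basis of $\ZZ^\mu$ of which all elements but one lie in the kernel of the surjection $\ZZ^\mu\to\calK(\Sigma)$.
\end{proof}

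\subsection{The case of an i.c.i.s}
For complete intersections we can also describe the functions outside $\mm I$. Let $\varphi=(\varphi_1,\dots,\varphi_k)$ define an i.c.i.s.\ $\Sigma$ of dimension $d\geq1$, and let $I=I_\Sigma^m$ with $m\geq2$. Write
\[f=\sum_{|\alpha|=m}h_\alpha\varphi^\alpha,\qquad P(y):=\sum_{|\alpha|=m}h_\alpha(O)y^\alpha,\qquad X_P:=\{y\in\SSS^{2k-1}:\re P(y)\geq0\}.\]
The complement of $X_P$ in $\SSS^{2k-1}$ is homotopy equivalent to the Milnor fibre of the form $P$. Let $p$ be the dimension of the critical set of $P$ in $\CC^k$. For $m=2$ it is the corank of the matrix $H(f)(O)$ of~\cite{FM}. We use the larger unfolding
\[\hat G(x,a,b):=\sum_{|\alpha|=m}(h_\alpha(x)+a_\alpha)(\varphi(x)+b)^\alpha,\qquad b\in\CC^k.\]

\begin{theo}
\label{icis}
If $f$ is weakly $I$-isolated, there is an $(n-1)$-connected map $\FF_f\to X_P$. If moreover $p\leq d$, then
\[\FF_f\simeq X_P\vee\bigvee_{\mu(\hat G)}\SSS^{n-1}.\]
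For $m=2$ we have $X_P\simeq\SSS^{k+p-1}$, and if $p>d$ then $\FF_f$ is a bouquet of $\mu(\hat G)+(-1)^{p-d}$ spheres of dimension $n-1$.
\end{theo}
\begin{proof}
We first check that $E=\{a=0,\,b=0\}$ is admissible for $\hat G$. At points of $V(f)\setminus\Sigma$ we have $df\neq0$, so~(\ref{ineq}) holds. At a point of $\Sigma\setminus\{O\}$ take coordinates $x=(y,w)$ with $y=\varphi$. Let $G$ be the unfolding~(\ref{unfolding}) for the generators $\varphi^\alpha$. Then $\hat G=G\circ\Psi$, where
\[\Psi(y,w,a,b)=\big(y+b,\,w,\,a+h(y,w)-h(y+b,w)\big).\]
This is a submersion and is the identity on $E$. So the point is not characteristic for $\hat G$.

At the origin take the coordinates $x$, $y=\varphi(x)+b$ and $a'=a+h(x)-h(O)$. Then $\hat G=P(y)+\sum a'_\alpha y^\alpha$. By Lemma~\ref{model} and homogeneity, $\FF_{\hat G}$ is homotopy equivalent to
\[\{y\in\SSS^{2k-1}:\re P(y)>-\eta\,|(y^\alpha)_\alpha|\}.\]
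For small $\eta$ this is a neighbourhood of $X_P$ with the same homotopy type. Proposition~\ref{attach} gives the first assertion.

We now bound $\dim\Lambda_O$. In these coordinates $d\hat G=(0,\partial_y\hat G,(y^\alpha)_\alpha)$. Suppose that $z_i\to O$ and $\lambda_i\,d\hat G(z_i)\to(0,\xi,\zeta)$ with $\zeta\neq0$. Then $|\lambda_i||y_i|^m$ is bounded away from zero, so $\partial_y\hat G(z_i)=O(|y_i|^m)$. But $\partial_y\hat G$ is homogeneous of degree $m-1$ in $y$. Hence a limit $u$ of $y_i/|y_i|$ is a critical point of $P$, and $\zeta$ is a multiple of $(u^\alpha)_\alpha$. It follows that $\dim\Lambda_O\leq k+p$. If $p\leq d$, Lemma~\ref{generic} gives $K_n(\hat G)\simeq X_P$. Propositions~\ref{split} and~\ref{attach} give the decomposition.

For $m=2$ we may assume $P=y_1^2+\dots+y_{k-p}^2$. Shrinking the imaginary parts of $y_1,\dots,y_{k-p}$ to zero and normalising retracts $X_P$ onto a sphere of dimension $k+p-1$. If $p>d$ this dimension is at least $n$, so $\FF_f$ is $(n-2)$-connected. It is then a bouquet of $(n-1)$-spheres, and Proposition~\ref{attach} counts them.
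\end{proof}

For $m=2$ and $d=3$ the additional sphere has dimension $n-4+p$, in agreement with~\cite{FM}. For $m=2$, $k=1$ and $p=0$ the function is a square, and by our convention the formula describes two disjoint bouquets.

\subsection{The diffeomorphism type}
The following consequence of the $h$-cobordism theorem applies to the simply connected bouquets of Theorem~\ref{homotopy}(3) and of Theorem~\ref{icis} with $m=2$ and $p<d$.

\begin{prop}
\label{smooth}
Suppose that $\FF_f\simeq\SSS^q\vee\bigvee_\nu\SSS^{n-1}$ with $2\leq q\leq n-2$. Then $\FF_f$ is diffeomorphic to the boundary connected sum of $\SSS^q\times D^{2n-2-q}$ and a manifold obtained from $D^{2n-2}$ by attaching $\nu$ handles of index $n-1$.
\end{prop}
\begin{proof}
The manifold $\FF_f$ is parallelisable and has dimension $2n-2\geq6$. It is built from handles of index at most $n-1$, so its boundary is simply connected. Embed $\SSS^q$ in its interior. The normal bundle is stably trivial and has rank larger than $q$, so a tubular neighbourhood is $T\cong\SSS^q\times D^{2n-2-q}$. The complement of $T$ is simply connected. By general position we can move the map $\bigvee\SSS^{n-1}\to\FF_f$ into it.

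Wall's embedding theorem~\cite{Wa} says that a $(2j-l+1)$-connected map from a finite $j$-complex to an $l$-manifold, with $j\leq l-3$, is homotopic to a homotopy equivalence onto a compact $l$-dimensional submanifold $H$ with $\pi_1(\partial H)\cong\pi_1(H)$. We obtain such an $H\simeq\bigvee\SSS^{n-1}$ in the interior of $\FF_f\setminus T$. By duality $\partial H$ is $(n-3)$-connected. Hence $H$ is a disc with $\nu$ handles of index $n-1$, by Theorem~1.2 of~\cite{Sm}.

Join $T$ and $H$ by a tube. The resulting submanifold has simply connected boundary, and its inclusion in $\FF_f$ is a homotopy equivalence. By van Kampen's theorem and excision, the closure of its complement is a simply connected $h$-cobordism, and hence a collar.
\end{proof}

\section{Examples}
\label{secexamples}

Let $\Sigma$ be any isolated singularity, with ideal $I_\Sigma=(\varphi_1,\dots,\varphi_l)$, and let $I=I_\Sigma^2$. For generic linear forms $\ell_{ij}$ the function
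\begin{equation}
\label{examplef}
f=\sum_{i\leq j}\ell_{ij}\varphi_i\varphi_j\in\mm I
\end{equation}
has finite extended codimension. Indeed, the $\ell_{ij}$ take arbitrary values at any $x\neq O$. So by Sard's theorem $df\neq0$ on $V(f)\setminus\Sigma$, and along $\Sigma\setminus\{O\}$ the transversal Hessian is transverse to the stratification by corank. At such points the extended codimension is zero (see~\cite{FdB1} and Section~2 of~\cite{FM}). Thus Theorems~\ref{homology} and~\ref{homotopy} apply to functions with any prescribed isolated singularity as critical set, and with only $D(d,p)$ singularities outside the origin.

\begin{example}
\label{segre}
Let $\Sigma\subset\CC^6$ be the set of $2\times3$ matrices of rank at most one, and let $f$ be the quintic~(\ref{examplef}) formed with the three minors. Then
\[\FF_f\simeq S(\CC\PP^2)\vee\bigvee_{\mu_I(f)-1}\SSS^5.\]
\end{example}

Here $d=4$ and $k=e=2$. The matrices of rank two retract onto the Stiefel manifold of unitary $2$-frames in $\CC^3$, so $C\simeq SU(3)$. Since $\pi_4(SU(3))=0$, the group $\calK(\Sigma)$ is all of $\pi_4(\SSS^3)\cong\ZZ_2$. It is generated by the suspension of the Hopf map. So $\FF_f$ has the homology of a bouquet but is not one, and the bound $d\leq3$ in Theorem~\ref{homotopy}(2) is sharp.

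The obstruction can also have odd torsion. For the skew-symmetric $5\times5$ matrices of rank at most two we have $n=10$, $k=3$, $e=4$ and $C\simeq SU(5)/Sp(2)$. As $\pi_8(C)=0$, we get $\calK(\Sigma)=\pi_8(\SSS^5)\cong\ZZ_{24}$.

\begin{example}
The range $e\leq1$ in Theorem~\ref{homotopy}(1) cannot be enlarged, in any codimension $k$.
\end{example}

Let $\varphi_1,\dots,\varphi_k$ define an $A_1$ surface singularity $\Sigma_0\subset\CC^{k+2}$. On $\CC^{k+2}\times\CC^k$ take $I=(\varphi_1^2,\dots,\varphi_k^2)$ and $f=\sum u_i\varphi_i^2\in\mm I$, where the $u_i$ are the coordinates of $\CC^k$. The extended codimension is zero, the critical set is $\Sigma_0\times\CC^k$, and $e=2$. By Theorem~\ref{general} and Alexander duality, $H_{2k}(\FF_f)\cong H^2(\RR\PP^3)\cong\ZZ_2$.

\begin{example}
The hypothesis $f\in\mm I$ cannot be removed from Theorems~\ref{homology} and~\ref{homotopy}, even for isolated singularities of dimension $3$.
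\end{example}

Let $f$ be the determinant on the space $\CC^6$ of symmetric $3\times3$ matrices. Its critical set $\Sigma$ consists of the matrices of rank at most one. It is a $3$-dimensional isolated singularity, and $f$ has transversal type $A_1$ at every point of $\Sigma\setminus\{O\}$. So $f$ has finite extended codimension in the ideal of functions which are singular along $\Sigma$. As is well known, $\FF_f\simeq SU(3)/SO(3)$, whose second homology group is $\ZZ_2$.

Finally, take this determinant as the form $P$ in Theorem~\ref{icis}, so that $m=3$, $k=6$ and $p=3$. Alexander duality gives $H_7(X_P)\cong\ZZ_2$. Hence, for any i.c.i.s.\ of codimension $6$ and dimension at least $3$, there are weakly $I_\Sigma^3$-isolated functions whose Milnor fibre is not a bouquet of spheres.

\end{document}
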